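\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\vn}[1]{\|#1\|}
\DeclareMathOperator*{\LIM}{LIM}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\title{Well-posedness characterizes viscosity solutions of Hamilton-Jacobi equations: convergence of non-linear semigroups without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

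\begin{document}
\maketitle

\begin{abstract}
We show that, for coercive first order Hamilton-Jacobi equations, the maximum principle is a consequence of stability. Consider any local and consistent semigroup of Lipschitz almost everywhere solutions on a torus of dimension at least two. If it depends continuously on the initial datum, uniformly over small impulsive sources, then it is the viscosity semigroup. The modulus of continuity is arbitrary and the Hamiltonian need not be convex. For compact semigroups, uniqueness for the forced problem already suffices. In dimension one we obtain the characterization for a linear modulus.

As a consequence we derive an equivalence theorem of Lax-Richtmyer and Trotter-Kato type: consistent local approximations converge to the viscosity solution if and only if they are stable. Neither monotonicity nor contractivity is assumed.

\noindent\emph{Keywords: Hamilton-Jacobi equation; viscosity solutions; non-linear semigroups; Lax equivalence theorem}

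\noindent\emph{MSC2020 classification: 49L25, 35F21, 47H20, 65M12}
\end{abstract}

\section{Introduction}

The subject of this paper is the role of the maximum principle in the approximation theory of the equation
\begin{equation}\label{eq:HJ}
\partial_t u+H(x,\nabla u)=0,\qquad u(0,\cdot)=f.
\end{equation}

Take $H(p)=p^2/2$ on the line and $f(x)=|x|$. The function $|x|-t/2$ solves \eqref{eq:HJ} almost everywhere, and there are two reasons to discard it. First, it starts above the classical solution $0$ and then crosses it. Second, it is unstable: rounding off the corner of $f$ gives classical solutions that stay far from it. The viscosity solutions of Crandall and Lions \cite{CL83} are built on the first reason. We will show that the second leads to the same notion of solution, also when $H$ is not convex and nothing is known about the shape of the singularities.

\smallskip

In the linear context, stability is all that matters. By the Lax-Richtmyer and Trotter-Kato theorems \cite{LR56,EN00}, a consistent approximation of a semigroup converges if and only if it is uniformly bounded. The bound need not be $1$, and positivity plays no role.

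The non-linear theory asks for more. The generation and convergence theorems of \cite{CL71,Ku73} are about contractions. For maps that commute with constants, contractivity in the supremum norm is the same as monotonicity \cite{CT80}. Monotonicity also drives the method of semi-relaxed limits \cite{BP88} and the convergence theorems for schemes \cite{CL84,So85,BS91}. Feng and Kurtz \cite{FK06} and Kraaij \cite{Kr19} extended that method to equations on varying spaces. The theorems of \cite{Kr19} rest on two structural hypotheses: the approximating resolvents are contractive and yield viscosity solutions, and they are equi-continuous. We ask whether a hypothesis of the second kind is enough.

Three lines of earlier work are close to this question.
\begin{enumerate}[(1)]
\item Non-monotone schemes are known to converge if they stay near a monotone scheme \cite{LS95,FO13,BFS16}, or if $H$ is convex and they preserve semi-concavity \cite{LT01}. Recently Basti and Camilli \cite{BC26} reduced monotonicity to a local comparison with test functions.
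\item The viscosity semigroup has been characterized axiomatically \cite{AGLM93,Bi01,Be12}, with monotonicity as one of the axioms.
\item For conservation laws in one dimension, Bressan \cite{Br95} showed that a Lipschitz semigroup is determined by its action on Riemann data. Fjordholm, M{\ae}hlen and {\O}rke \cite{FMO23} showed that a weak solution of locally bounded variation is entropic if and only if its particle paths are well posed.
\end{enumerate}

Two issues remain.
\begin{itemize}
\item The criteria in (1) and (2) put some form of comparison or one-sided bound into the hypotheses. They do not tell whether a stable approximation can have a limit other than the viscosity solution.
\item Other limits do occur. Non-monotone schemes can select non-entropic shocks \cite{HHL76}, and for non-convex equations there is a whole theory of non-classical shocks \cite{Le02}. The instability in the example above does not exclude these.
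\end{itemize}

We resolve both issues for coercive Hamiltonians on the torus, with stability understood to be uniform over small source terms. Theorem \ref{thm:unstable} shows that, in dimension $d\geq2$, any other local solution semigroup turns arbitrarily small errors into errors of a fixed size. Theorem \ref{thm:nonunique} upgrades this to non-uniqueness. Theorem \ref{thm:convergence} is the resulting equivalence of stability and convergence.

The proof follows the difference $w$ of two solutions with the same source. Where the source keeps one of them affine, $w$ obeys a one-sided transport inequality. This lets us move and copy the extreme values of $w$ almost without loss. A failure of the viscosity inequalities at one point provides, at every small scale, two ordered data whose solutions cross. If we cut the gap between these data into layers, some layer must be mapped outside its own range. Together, these facts multiply a difference of size $a$ by a fixed factor at a cost of order $a$, and the costs form a geometric series. The picture of errors climbing through the scales in finite time is due to Lorenz \cite{Lo69}; see \cite{MR22} for rigorous model systems. To our knowledge, its use to derive the maximum principle is new.

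\smallskip

Section \ref{sec:basic} states two basic versions of the results, and Section \ref{sec:prelim} contains the definitions. The amplification mechanism is established in Section \ref{sec:amplification}. We apply it to a single semigroup in Section \ref{sec:characterization} and to approximations in Section \ref{sec:convergence}. Section \ref{sec:scope} discusses the scope of the hypotheses.

\section{Two basic results}\label{sec:basic}

Let $X=\bR^d/\bZ^d$, let $H$ be continuous and grow at least linearly in $p$, and let $S(t)$ be the viscosity semigroup of \eqref{eq:HJ} on $C(X)$. A \emph{local solution semigroup} is a semigroup that preserves Lipschitz regularity, has a bounded domain of dependence, and moves almost affine data as \eqref{eq:HJ} prescribes; see Definition \ref{def:lss}. It is not required to preserve order.

Sources are impulsive. For a finite sequence $\sigma=(\phi_i,t_i)_{i\leq k}$ of \emph{kicks} $\phi_i\in C(X)$ and times $t_i\geq0$, set
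\[
V^\sigma f:=u_k,\qquad u_0:=f,\qquad u_i:=V(t_i)(u_{i-1}+\phi_i),\qquad |\sigma|:=\sum_i(\vn{\phi_i}+t_i).
\]
A \emph{modulus} is a non-decreasing function $\omega$ with $\omega(0+)=\omega(0)=0$.

\begin{theorem}\label{thm:basic1}
Let $d\geq2$ and let $V$ be a local solution semigroup. The following are equivalent.
\begin{enumerate}[(a)]
\item $V=S$.
\item There are $\delta>0$ and a modulus $\omega$ such that $\vn{V^\sigma f-V^\sigma0}\leq\omega(\vn f)$ whenever $\vn f\leq\delta$ and $|\sigma|\leq\delta$.
\end{enumerate}
If $V(t)$ maps bounded sets to relatively compact sets for each $t>0$, they are also equivalent to:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item Whenever $\sum_{k\geq1}(\vn{\phi_k}+t_k)<\infty$, the problem
\begin{equation}\label{eq:kicked}
u_{k-1}=V(t_k)(u_k+\phi_k)\quad(k\geq1),\qquad \lim_{k\to\infty}\vn{u_k}=0,
\end{equation}
has at most one solution.
\end{enumerate}
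For $d=1$, (a) is equivalent to (b) with a linear modulus.
\end{theorem}

Problem \eqref{eq:kicked} is the Cauchy problem with initial datum $0$ and with summable kicks that accumulate at the initial time.

For the second result, let $H=H(p)$. Fix a finite stencil $\cN\subseteq\bZ^d$, a ratio $\nu>0$ and any function $\cH:\bR^{\cN}\to\bR$. On the grid $X_n=n^{-1}\bZ^d/\bZ^d$, consider the scheme with time step $\nu/n$ given by
\begin{equation}\label{eq:scheme}
V_n\left(\tfrac{\nu}{n}\right)u(x):=u(x)-\tfrac{\nu}{n}\,\cH\Big(\big(n\,[u(x+\tfrac zn)-u(x)]\big)_{z\in\cN}\Big).
\end{equation}
\emph{Stability} means an asymptotic Lipschitz bound for Lipschitz data, together with the asymptotic form of (b) above; see Definition \ref{def:stable}.

\begin{theorem}\label{thm:basic2}
Suppose that $\cH((p\cdot z)_{z\in\cN})=H(p)$ for all $p$. Then the scheme \eqref{eq:scheme} converges to $S$ if and only if it is stable.
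\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

We regard functions on $X$ as periodic functions on $\bR^d$. A function supported in a ball that is small compared to the period is identified with its periodic extension. We write $\vn{\cdot}$ for the supremum norm, $B(x,r)$ for the closed ball, and $B_r:=B(0,r)$. Cut-off functions are continuous with values in $[0,1]$. The following is assumed throughout.

\begin{assumption}
$H:X\times\bR^d\to\bR$ is continuous, and $H(x,p)\geq2\gamma|p|-C$ for some $\gamma\in(0,1]$ and $C<\infty$.
\end{assumption}

We use one standard fact \cite{CL83,Ba94}. For Lipschitz $f$, equation \eqref{eq:HJ} has exactly one viscosity solution that is Lipschitz on $[0,T]\times X$ for every $T$, and the solution maps extend to a contraction semigroup $S(t)$ on $C(X)$.

For $|\zeta|\leq\gamma$ set
\[
L(x,\zeta):=\max_p\,\{\zeta\cdot p-H(x,p)\}.
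\]
All maximizers lie in a fixed ball $B_Q$, so $L$ is continuous on $X\times B_\gamma$.

\subsection{Local solution semigroups}

For $K,r>0$ denote
\[
\cC_K(x,r):=\{f\text{ continuous}\mid |f(y)-f(x)|\leq K(r+|y-x|)\text{ for all }y\in\bR^d\}.
\]

\begin{definition}\label{def:lss}
A semigroup of maps $V(t):C(X)\to C(X)$, $t\geq0$, with $V(0)$ the identity, is a \emph{local solution semigroup} if it commutes with the addition of constants and has the following properties.
\begin{enumerate}[(a)]
\item \emph{Regularity.} Each $V(t)$ is continuous. If $f$ is Lipschitz, then $(t,x)\mapsto V(t)f(x)$ is Lipschitz on $[0,T]\times X$ for all $T$.
\item \emph{Locality.} For each $K$ there is $c=c(K)$ such that the following holds. If $t\leq r\leq1$ and $f,f'\in\cC_K(x,r)$ agree on $B(x,cr)$, then $V(t)f(x)=V(t)f'(x)$.
\item \emph{Consistency.} For all $K,\theta>0$ there is $\rho=\rho(K,\theta)\in(0,1)$ such that the following holds. If $t\leq r\leq\rho$, $|p|\leq K$, $f\in\cC_K(x,r)$ and
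\[
|f(y)-p\cdot(y-x)|\leq\rho r\qquad\text{on }B(x,r/\rho),
\]
then $|V(t)f(x)+tH(x,p)|\leq\theta r$.
\end{enumerate}
\end{definition}

\begin{remark}
The speed in (b) may depend on $K$, to allow for the superlinear Hamiltonians of large deviation theory. The semigroup $S$ satisfies the definition when $H$ is uniformly Lipschitz in $p$, by finite speed of propagation. It also does when $H$ is a Tonelli Hamiltonian, by the bounds on minimizing curves, and then $S(t)$ is compact. We will not use these facts.
\end{remark}

Until the end of Section \ref{sec:characterization}, $V$ is a local solution semigroup.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item There is $C_V\geq1$ such that $\vn{V(t)f}\leq C_V(\vn f+t)$ whenever $\vn f+t$ is sufficiently small.
\item For Lipschitz $f$, the function $u(t,x)=V(t)f(x)$ solves \eqref{eq:HJ} almost everywhere.
\item For $f\in C(X)$ and $|\zeta|\leq\gamma$,
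\[
V(t)f(x)\leq f(x-t\zeta)+\int_0^tL(x-t'\zeta,\zeta)\,dt'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use consistency with $K=2$, $\theta=1$, $p=0$ and $r=(\vn f+t)/\rho$.

For (b), let $u$ be differentiable at $(t,x)$. Apply consistency to $u(t,\cdot)-u(t,x)$ with $p=\nabla u(t,x)$. This gives $u(t+r,x)-u(t,x)=-rH(x,p)+o(r)$.

By (b), $\partial_tu+\zeta\cdot\nabla u\leq L(x,\zeta)$ almost everywhere. Integration along almost every line of direction $(1,\zeta)$ and continuity give (c) for Lipschitz $f$. The general case follows as $V(t)$ is continuous.
\end{proof}

The next lemma is the only place where we use that $V$ differs from $S$.

\begin{lemma}\label{lem:defect}
Suppose $V\neq S$. After a translation of the coordinates, there are a sign $s\in\{-1,1\}$, constants $\kappa>0$, $M\geq1$, a vector $p\in B_M$ and, for all small $r>0$, $M$-Lipschitz functions $F^r\in C(X)$ such that
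\begin{gather*}
|F^r(x)|\leq M(r+|x|),\qquad s\,(F^r(x)-p\cdot x)\geq-o(r+|x|),\\
V(r)F^r(0)=-r\,(H(0,p)+s\kappa).
\end{gather*}
\end{lemma}

\begin{proof}
By continuity, there is a Lipschitz $f$ such that $u=V(\cdot)f$ differs from $S(\cdot)f$. Thus $u$ is not a viscosity solution. Hence there are a point $(t_0,x_0)$ with $t_0>0$, which we move to $x_0=0$, a sign $s$ and a pair $(\lambda,p)$ with
\[
s\,[u(t,x)-u(t_0,0)-\lambda(t-t_0)-p\cdot x]\geq-o(|t-t_0|+|x|)
\]
and $\kappa:=-s(\lambda+H(0,p))>0$. Take $F^r:=u(t_0-r,\cdot)-u(t_0,0)+\lambda r$, and note that $V(r)F^r(0)=\lambda r$.
\end{proof}

\subsection{Moves and amplitudes}

The \emph{move} with \emph{base} $b\in C(X)$ and \emph{duration} $t>0$ is the map
\[
D_{b,t}w:=V(t)(b+w)-V(t)b.
\]
It is continuous and commutes with the addition of constants. Its \emph{cost} is $\vn b+t$. A \emph{word} is a finite, possibly empty, composition of moves, and its cost is the sum of their costs.

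Let $G=D_{b_k,t_k}\circ\dots\circ D_{b_1,t_1}$ have small cost. Take the kicks $\phi_1=b_1$ and $\phi_i=b_i-V(t_{i-1})b_{i-1}$. By induction and Lemma \ref{lem:basic}(a),
\begin{equation}\label{eq:wordkick}
Gw=V^\sigma w-V^\sigma0\quad\text{for all }w,\qquad|\sigma|\leq(1+C_V)\operatorname{cost}(G).
\end{equation}

We say that $w$ \emph{has a step of size} $a>0$ if there are $y,z\in B_a$ with $|y-z|\geq a/2$ and $w(y)-w(z)\geq a$. The \emph{amplitude} of $w$ is
\[
\Phi(w):=\sup\{a>0\mid\exists\,y,z\in B_a:\ |y-z|\geq a/2,\ w(y)-w(z)>a\},
\]
with $\sup\emptyset=0$. The map $\Phi$ is lower semi-continuous and $\Phi(w)\leq2\vn w$. If $\Phi(w)>0$, then $w$ has a step of size $\Phi(w)$. Moreover,
\begin{equation}\label{eq:growth}
|w(y)-w(0)|\leq2\max\{\Phi(w),|y|\}.
\end{equation}
Indeed, for $y\neq0$ and $a>\max\{\Phi(w),|y|\}$, compare both $w(y)$ and $w(0)$ with $w(-ay/|y|)$.

\section{Amplification of differences}\label{sec:amplification}

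In this section we assume $V\neq S$ and fix the objects of Lemma \ref{lem:defect}.

\begin{definition}
A word $G$ \emph{$K$-amplifies} the pair $(w,a)$ if its cost is less than $Ka$, each of its durations exceeds $a/K$, and $\Phi(Gw)>(1+K^{-1})a$.
\end{definition}

\begin{proposition}\label{prop:amplify}
Let $d\geq2$. There is $K\geq1$ such that, whenever $w\in C(X)$ has a step of size $a\leq1/K$, some word $K$-amplifies $(w,a)$.
\end{proposition}

No regularity of $w$ enters the constant $K$. This is what allows us to iterate. The proof is by blow-up, and the auxiliary lemmas hold in every dimension.

\subsection{The rescaled semigroups}

Fix $a_n\to0$. On continuous functions of period $1/a_n$ define
\[
W_n(t)f(y):=a_n^{-1}\big[V(a_nt)\big(a_nf(\cdot/a_n)\big)\big](a_ny).
\]
Write $H_0:=H(0,\cdot)$, $L_0:=L(0,\cdot)$ and $\bar\rho(K,\theta):=\rho(K,\theta/2)$. Fix $K,\theta,t,R>0$. By Lemma \ref{lem:basic}(c) and Definition \ref{def:lss}, the following hold for all large $n$ and all $x\in B_R$.
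\begin{enumerate}[(W1)]
\item $W_n(t)f(x)\leq f(x-t\zeta)+t(L_0(\zeta)+\theta)$ for all $f$ and all $|\zeta|\leq\gamma$.
\item If $f,f'\in\cC_K(x,t)$ agree on $B(x,c(K)t)$, then $W_n(t)f(x)=W_n(t)f'(x)$.
\item Let $\bar\rho=\bar\rho(K,\theta)$. If $f\in\cC_K(x,t)$, $|q|\leq K$ and $|f(y)-\alpha-q\cdot(y-x)|\leq\bar\rho t$ on $B(x,t/\bar\rho)$, then $|W_n(t)f(x)-\alpha+tH_0(q)|\leq\theta t$.
\end{enumerate}

From now on, moves in this section are those of $W_n$. We consider sequences $\bw=(w_n)$, where $w_n$ is continuous of period $1/a_n$.

\begin{definition}
\begin{enumerate}[(a)]
\item $\bw'$ is \emph{reachable} from $\bw$ if, along a subsequence, $w_n'=G_nw_n$ for words $G_n$ whose length and durations do not depend on $n$ and whose bases are uniformly bounded.
\item $\bw$ is \emph{$\Lambda$-tame} if every $\bw'$ reachable from it satisfies, for large $n$,
\[
|w_n'(y)-w_n'(0)|\leq\Lambda(1+|y|)\qquad\text{for all }y.
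\]
\item $\bw$ carries a \emph{low mark} of level $\alpha$ at $y$ if $\limsup_nw_n(y_n)\leq\alpha$ for some $y_n\to y$. It carries a \emph{high mark} of level $\alpha$ at $y$ if $\liminf_nw_n(y_n)\geq\alpha$ for some $y_n\to y$.
\end{enumerate}
\end{definition}

Reachability is transitive, so tameness passes to reachable sequences. Marks that are considered together always sit at distinct points. An operation has \emph{loss} $\theta$ if it raises low levels, and lowers high levels, by at most $\theta$.

\subsection{Transporting extreme values}

Set $\Gamma(q,\zeta):=L_0(\zeta)+H_0(q)-q\cdot\zeta$. For each $\zeta\in B_\gamma$ there is $q\in B_Q$ with $\Gamma(q,\zeta)=0$.

\begin{lemma}\label{lem:estimate}
Fix $K,\theta,t,R>0$. For all large $n$, all $x\in B_R$, $|q|\leq K$, $|\zeta|\leq\gamma$ and all $b,w$, the following holds. If $b$ lies in $\cC_K(x,t)$ and is affine with slope $q$ on $B(x,t/\bar\rho(K,\theta))$, then
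\begin{equation}\label{eq:low}
D_{b,t}w(x)\leq w(x-t\zeta)+t(\Gamma(q,\zeta)+2\theta).
\end{equation}
If instead $b+w$ has these properties, then
\begin{equation}\label{eq:high}
D_{b,t}w(x)\geq w(x-t\zeta)-t(\Gamma(q,\zeta)+2\theta).
\end{equation}
\end{lemma}

\begin{proof}
In the first case, (W1) and (W3) give
\begin{align*}
W_n(t)(b+w)(x)&\leq b(x)-tq\cdot\zeta+w(x-t\zeta)+t(L_0(\zeta)+\theta),\\
W_n(t)b(x)&\geq b(x)-t(H_0(q)+\theta).
\end{align*}
Subtract. The second case is the first one for the pair $(b+w,-w)$.
\end{proof}

\begin{lemma}\label{lem:short}
For $\Lambda,R,\theta>0$ and $\ell\in(0,1]$ there is $\tau_0>0$ with the following property. Let $\bw$ be $\Lambda$-tame and $0<t\leq\tau_0$. Let $A_1,\dots,A_k\subseteq B_R$ be compact sets at mutual distance at least $\ell$, each labelled low or high and given a slope $q_i\in B_Q$. Then there are uniformly bounded bases $b_n$ such that, for large $n$, all $x\in A_i$ and all $|\zeta|\leq\gamma$, the function $D_{b_n,t}w_n$ satisfies \eqref{eq:low} with $q=q_i$ if $A_i$ is low, and \eqref{eq:high} with $q=q_i$ if $A_i$ is high.
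\end{lemma}

\begin{proof}
Let $\chi_i$ be a cut-off that equals $1$ within distance $\ell/4$ of $A_i$ and vanishes at distance $\ell/2$ and beyond. Set
\[
b_n(y):=\sum_i\chi_i(y)\,q_i\cdot y-\sum_{i\text{ high}}\chi_i(y)\,(w_n(y)-w_n(0)).
\]
Then $\vn{b_n}\leq(Q+\Lambda)(R+2)$. Let $x\in A_i$, and put $g=b_n$ if $A_i$ is low and $g=b_n+w_n$ if $A_i$ is high. The function $g$ is affine with slope $q_i$ on $B(x,\ell/4)$. Outside this ball,
\[
|g(y)-g(x)|\leq2\vn{b_n}+\Lambda(2+2R+|y-x|)\leq K|y-x|,
\]
where $K\geq Q$ depends on $\Lambda,R,\ell$ but not on $t$. Thus Lemma \ref{lem:estimate} applies with $\tau_0:=\bar\rho(K,\theta)\ell/4$.
\end{proof}

\begin{lemma}\label{lem:marks}
Let $\bw$ be $\Lambda$-tame and carry finitely many marks, and let $\theta>0$. Each of the following can be achieved by passing to a reachable sequence, with loss $\theta$.
\begin{enumerate}[(a)]
\item \emph{Splitting.} One mark is replaced by any finite number of marks of the same kind, arbitrarily close to it. The other marks are kept.
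\item \emph{Transport.} The marks are moved to any prescribed distinct points, in the same order if $d=1$.
\item \emph{Filling.} Let $A^-,A^+$ be disjoint compact sets and $E$ a finite set outside them. There is $\varepsilon>0$, depending only on these sets, $\Lambda$ and $\theta$, for which the following holds. Suppose that each point of $A^-$ is within $\varepsilon$ of a low mark of level $\alpha^-$, and each point of $A^+$ is within $\varepsilon$ of a high mark of level $\alpha^+$. Then we can achieve $w_n'\leq\alpha^-+\theta$ on $A^-$ and $w_n'\geq\alpha^+-\theta$ on $A^+$ for large $n$, while the marks in $E$ are kept.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_0:=\max_{|\zeta|\leq\gamma}\Gamma(0,\zeta)$. For (a) and (c) we use Lemma \ref{lem:short} once, with all slopes $0$, with $1/2$ in place of $\theta$, and with $t$ so small that $t(\Gamma_0+1)<\theta$.

For (a), the sets $A_i$ are small balls around the marks, and $\gamma t$ is less than their radius. A mark at $y$ then yields a mark at $y+t\zeta$ for every $|\zeta|\leq\gamma$.

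For (c), the sets are $A^-$, $A^+$ and small balls around the points of $E$. Take $\varepsilon=\gamma t/2$. If $x\in A^\pm$ is within $\varepsilon$ of a mark realized by $y_n$, use $\zeta=(x-y_n)/t$. For the marks in $E$, use $\zeta=0$.

We prove (b). The set of tuples of distinct points is open, and it is connected if $d\geq2$. If $d=1$, the tuples with a given order form a convex set. So the marks can be joined to their targets by piecewise linear paths on some time interval $[0,T_0]$, with speeds at most $\gamma$. For suitable $R$ and $\ell\leq1$, the paths stay in $B_{R-1}$ and at mutual distance at least $3\ell$.

Take $\tau_0$ from Lemma \ref{lem:short} with $\theta/(2T_0)$ in place of $\theta$. Divide $[0,T_0]$ into intervals of length $t\leq\tau_0$ on which the velocities $\zeta_i$ are constant. On each interval apply Lemma \ref{lem:short}, with $A_i$ the ball of radius $\ell$ around the next position of the $i$-th mark and with $\Gamma(q_i,\zeta_i)=0$. This moves the marks by $t\zeta_i$ with loss $\theta t/T_0$. The losses add up to $\theta$.
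\end{proof}

\subsection{Creating a new extreme value}

\begin{lemma}\label{lem:gain}
For each $\Lambda\geq1$ there are $\beta\in(0,1)$ and an integer $m$, independent of $(a_n)$, with the following property.

Let $\bw$ be $\Lambda$-tame and carry a \emph{group} of marks, the low ones of level $\beta/2$ and the high ones of level $1-\beta/2$. The group consists of one mark of each kind if $d\geq2$, and of $m$ consecutive marks of alternating kinds if $d=1$. Let $\bw$ carry finitely many further marks, the \emph{spectators}.

Then for each $\theta>0$ some reachable sequence carries the spectators, possibly at other points and with loss $\theta$, and also a low mark of level $-\beta$ or a high mark of level $1+\beta$. If $d=1$, the spectators keep their order and the new mark takes the place of the group.
\end{lemma}

\begin{proof}
\emph{Step 1: constants.} Define, in this order,
\begin{gather*}
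K_0:=3M+Q+2\Lambda+6,\qquad K_1:=25K_0,\qquad\rho_1:=\bar\rho(K_1,\kappa/2),\\
T:=4/\rho_1,\qquad R:=T\max\{1/\rho_1,c(K_1)\},\qquad N:=\lceil2M(T+2R)\rceil,\\
\beta:=N^{-1}\min\{1,\kappa T/2\},\qquad m:=\lceil8MR\rceil+2.
\end{gather*}
Note that
\begin{equation}\label{eq:class}
|g(y)|\leq K_0(T+|y|)\text{ for all }y\quad\Longrightarrow\quad g\in\cC_{K_1}(0,T).
\end{equation}

Let $F_n(y):=a_n^{-1}F^{a_nT}(a_ny)$. By Lemma \ref{lem:defect}, $F_n$ is $M$-Lipschitz, $|F_n(y)|\leq M(T+|y|)$, and
\begin{equation}\label{eq:defect}
W_n(T)F_n(0)=-T(H_0(p)+s\kappa).
\end{equation}
Along a subsequence, $F_n\to F$ locally uniformly. The function $h(y):=s(F(y)-p\cdot y)$ is $2M$-Lipschitz, and $0\leq h(y)\leq2M(T+|y|)$. In particular $h\leq N$ on $B_{2R}$.

\smallskip
\emph{Step 2: producing the layers of $h$.} Put $\theta_1:=\theta/(4T)$ and choose $Z>\max\{R,2T/\bar\rho(K_1,\theta_1)\}$. Assign to the $i$-th spectator the point $z_i=\pm4^iZe_1$, $i\geq1$. If $d=1$, number the spectators and choose the signs so that the order is preserved, with the group at the origin. The balls $B(z_i,|z_i|/2)$ are disjoint from each other and from $B_{2R}$.

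For $1\leq j\leq N$ set
\[
A_j^-:=B_{2R}\cap\{h\leq j-1\},\qquad A_j^+:=B_{2R}\cap\{h\geq j\}.
\]
These sets are at distance at least $1/(2M)$. So if $d=1$ they alternate at most $8MR$ times.

We apply Lemma \ref{lem:marks} with a total loss of $\min\{\beta,\theta\}/2$. Split the marks of the group, discarding those that are not needed. Transport them to sufficiently fine finite nets in $A_j^\pm$, and transport the spectators to the points $z_i$. Then fill. This gives, for each $j$, a sequence $\bw^j$ reachable from $\bw$ that carries the spectators with loss $\theta/2$ and satisfies, for large $n$,
\[
w_n^j\leq\beta\text{ on }A_j^-,\qquad w_n^j\geq1-\beta\text{ on }A_j^+.
\]

Suppose that, for some $j$ and infinitely many $n$, the function $w_n^j$ takes a value outside $[-\beta,1+\beta]$ on $B_{2R}$. Then a subsequence carries the required mark and we are done. So we may assume that
\[
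-\beta\leq w_n^j\leq1+\beta\quad\text{on }B_{2R},\qquad1\leq j\leq N.
\]
At a point of $B_{2R}$ where $k-1\leq h\leq k$, with $1\leq k\leq N$, the value $w_n^j$ is within $\beta$ of $1$ for $j<k$, and within $\beta$ of $0$ for $j>k$. As $N\beta\leq1$, it follows that
\begin{equation}\label{eq:layers}
\Big|\sum_{i\leq j}w_n^i-\min\{h,j\}\Big|\leq2\quad\text{on }B_{2R},\qquad0\leq j\leq N.
\end{equation}

\emph{Step 3: one layer overshoots.} Let $\chi$ be a cut-off that equals $1$ on $B_R$ and is supported in $B_{2R}$. Suppressing $n$ on the left, set
\[
f_j:=\chi\Big(F_n-s\sum_{i\leq j}w_n^i\Big),\qquad0\leq j\leq N.
\]
By \eqref{eq:layers}, $|f_j(y)|\leq(3M+2)(T+|y|)$, so $f_j\in\cC_{K_1}(0,T)$.

As $f_0=F_n$ on $B_R$, (W2) shows that \eqref{eq:defect} holds with $f_0$ in place of $F_n$. By \eqref{eq:layers} and $F-sh=p\cdot y$, we have $|f_N(y)-p\cdot y|\leq3\leq\rho_1T$ on $B_R$ for large $n$. So (W3) gives $|W_n(T)f_N(0)+TH_0(p)|\leq\kappa T/2$. Therefore
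\[
\sum_{j=1}^Ns\,\big[W_n(T)f_{j-1}(0)-W_n(T)f_j(0)\big]\leq-\frac{\kappa T}2\leq-N\beta.
\]
Some term is at most $-\beta$, and along a subsequence its index $j$ is constant. Put $f:=f_j$ if $s=1$, and $f:=f_{j-1}$ if $s=-1$. Since $f_{j-1}-f_j=s\chi w_n^j$, in both cases
\begin{equation}\label{eq:overshoot}
W_n(T)(f+\chi w_n^j)(0)-W_n(T)f(0)\leq-\beta.
\end{equation}

\emph{Step 4: protecting the spectators.} Choose $q_0\in B_Q$ with $\Gamma(q_0,0)=0$. Let $\chi_i$ be a cut-off that equals $1$ on $B(z_i,|z_i|/4)$ and is supported in $B(z_i,|z_i|/2)$. Define the uniformly bounded bases
\[
b_n(y):=f(y)+\sum_i\chi_i(y)\,q_0\cdot y-\sum_{i\text{ high}}\chi_i(y)\,w_n^j(y).
\]
By tameness and $|w_n^j(0)|\leq2$, we have $|w_n^j(y)|\leq(\Lambda+2)(1+|y|)$. So $b_n$ and $b_n+w_n^j$ satisfy the bound in \eqref{eq:class}. On $B_R$ they agree with $f$ and $f+\chi w_n^j$, respectively. By (W2) and \eqref{eq:overshoot},
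\[
D_{b_n,T}w_n^j(0)\leq-\beta.
\]
This is the new mark.

Finally, let $x\in B(z_i,|z_i|/8)$. Put $g=b_n$ if the $i$-th spectator is low, and $g=b_n+w_n^j$ if it is high. The function $g$ is affine with slope $q_0$ on $B(x,|z_i|/8)$. Outside this ball,
\[
|g(y)-g(x)|\leq K_0(2T+2|x|+|y-x|)\leq K_0(3|z_i|+|y-x|)\leq K_1|y-x|.
\]
By the choice of $Z$, we have $|z_i|/8\geq T/\bar\rho(K_1,\theta_1)$. Lemma \ref{lem:estimate} with $\zeta=0$ now shows that this move keeps the spectator with a further loss $2\theta_1T=\theta/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:amplify}]
Suppose not. Then for each $n$ there is a function with a step of size $a_n\leq1/n$ for which no word is $n$-amplifying. Rescale these functions by $a_n$ to obtain a sequence $\bw$ with steps of size $1$.

In the original variables, the words in the definition of reachability have cost $O(a_n)$ and durations comparable to $a_n$. Hence every $\bw'$ reachable from $\bw$ satisfies
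\begin{equation}\label{eq:stall}
\Phi(w_n')\leq1+1/n\qquad\text{for large }n.
\end{equation}
By \eqref{eq:growth}, $\bw$ is $4$-tame. Let $\beta$ be given by Lemma \ref{lem:gain} for $\Lambda=4$.

After adding constants and passing to a subsequence, $\bw$ carries a low mark of level $0$ and a high mark of level $1$ at distinct points. Split each of them in two, with total loss $\beta/8$. Apply Lemma \ref{lem:gain} with $\theta=\beta/8$, using one pair as the group and the other pair as spectators. The levels of the new mark and of the spectator of the opposite kind differ by at least $1+3\beta/4$.

Transport these two marks to $\pm e_1$ with loss $\beta/8$. Their levels still differ by at least $1+\beta/2$. So the resulting sequence has $\Phi(w_n')\geq1+\beta/4$ for large $n$, which contradicts \eqref{eq:stall}.
\end{proof}

\section{Characterization of the viscosity semigroup}\label{sec:characterization}

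\subsection{Other semigroups are unstable}

\begin{theorem}\label{thm:unstable}
Let $V\neq S$ be a local solution semigroup.
\begin{enumerate}[(a)]
\item If $d\geq2$, there is $c_*>0$ such that for all small $\delta>0$ and all $\varepsilon>0$ there are $w$ and $\sigma$ with
\[
\vn w\leq\varepsilon,\qquad|\sigma|\leq\delta,\qquad\vn{V^\sigma w-V^\sigma0}\geq c_*\delta.
\]
\item If $d=1$, then for all $\delta>0$ and $\Lambda\geq1$ there are $w$ and $\sigma$ with $\vn w\leq\delta$, $|\sigma|\leq\delta$ and $\vn{V^\sigma w-V^\sigma0}>\Lambda\vn w$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (a). Fix a continuous, compactly supported $\bar w$ with $\Phi(\bar w)=1$. For small $a_0$, the function $w_0:=a_0\bar w(\cdot/a_0)$ has amplitude $a_0$ and norm at most $\varepsilon$.

Let $K$ be as in Proposition \ref{prop:amplify} and let $a_*\leq1/K$. As long as $a_j\leq a_*$, choose a word $G_j$ that $K$-amplifies $(w_j,a_j)$, and set
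\begin{equation}\label{eq:iteration}
w_{j+1}:=G_jw_j,\qquad a_{j+1}:=\Phi(w_{j+1})>(1+K^{-1})a_j.
\end{equation}
The iteration stops at a function of amplitude greater than $a_*$, hence of norm greater than $a_*/2$. The total cost is at most $K\sum_{a_j\leq a_*}a_j\leq K(K+1)a_*$. By \eqref{eq:wordkick}, it suffices to take $a_*=\delta/[(1+C_V)K(K+1)]$.

\smallskip

Suppose that (b) fails for some $\delta$ and $\Lambda$. Take any $a_n\to0$. In the rescaled variables, let $w_n$ be a fixed compactly supported function with values in $[0,1]$ that takes the values $0$ and $1$ alternately at many points. By \eqref{eq:wordkick}, every reachable sequence has norm at most $\Lambda$ for large $n$. So $\bw$ is $2\Lambda$-tame. This remains true after adding a constant and after replacing $a_n$ by $ga_n$ with $g\geq1$. Take $\beta$ and $m$ from Lemma \ref{lem:gain} for $2\Lambda$.

We claim that, for each $k$, sufficiently many alternating marks whose levels differ by $g\geq1$ yield $k$ alternating marks whose levels differ by $(1+\beta/2)g$. By rescaling we may assume that the levels are $0$ and $1$. Form $2k$ groups of $m$ marks, leaving one mark of each kind between consecutive groups. Apply Lemma \ref{lem:gain} to the groups in turn, with all other marks as spectators and with total loss $\beta/4$. At least $k$ of the new marks are of the same kind, say low, and they have level $-3\beta/4$. Between any two of them is a high mark of level $1-\beta/4$. This proves the claim.

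If we start with enough marks, iterating the claim gives levels that differ by more than $2\Lambda$. This is a contradiction.
\end{proof}

\subsection{Other compact semigroups violate uniqueness}

\begin{theorem}\label{thm:nonunique}
Let $d\geq2$ and let $V\neq S$ be a local solution semigroup such that $V(t)$ maps bounded sets to relatively compact sets for each $t>0$. Then for every $\delta>0$ there are $(\phi_k,t_k)_{k\geq1}$ with $\sum_k(\vn{\phi_k}+t_k)\leq\delta$ for which \eqref{eq:kicked} has two different solutions.
\end{theorem}

\begin{proof}
We let $a_0\to0$ in the iteration \eqref{eq:iteration}. An amplifying word has fewer than $K^2$ moves.

\smallskip
\emph{Step 1: the differences stay localized.} We claim that there are $K',C_1$ such that, for small $a_*$, every $w_j$ is supported in $B_{K'a_j}$ modulo periods, and all functions that occur while $G_j$ is applied to $w_j$ have norm at most $C_1K'a_j$.

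Take $K'\geq K$ so large that $\bar w$ is supported in $B_{K'}$. Suppose that $w_j$ is supported in $B_R$, where $R:=K'a_j$. Then $\vn{w_j}\leq4R$ by \eqref{eq:growth}, and $G_j$ costs at most $R$. By Lemma \ref{lem:basic}(a), $\vn{D_{b,t}w}\leq C_V(\vn w+2\vn b+2t)$. So all intermediate functions, including $w_{j+1}$, have norm at most $C_1R$. Here $C_1$ depends only on $K$ and $C_V$, provided that $R$ is small.

Consider one move $D_{b,t}$ of $G_j$, applied to $w$, and a point $x$ at distance at least $K^{-3}R$ from the support of $w$. With $r:=Ka_j$ we have $t\leq r$, $\vn b\leq r$ and $|w(y)|\leq C_1K^3|y-x|$. So $b$ and $b+w$ lie in $\cC_{K_2}(x,r)$ with $K_2:=2+C_1K^3$. If $K'\geq K^4c(K_2)$, they agree on $B(x,c(K_2)r)$, and locality gives $D_{b,t}w(x)=0$.

Thus $w_{j+1}$ is supported in the ball of radius $(1+K^{-1})R\leq K'a_{j+1}$. The claim follows by induction. In particular, $a_{j+1}\leq C_2a_j$ with $C_2:=2C_1K'$.

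\smallskip
\emph{Step 2: a locally finite choice of words.} Let $\cE$ be the set of pairs $(w,a)$ such that $w$ has a step of size $a\leq a_*$. It is closed in $C(X)\times(0,a_*]$. As words are continuous and $\Phi$ is lower semi-continuous, the pairs that a given word $K$-amplifies form an open set. By Proposition \ref{prop:amplify}, these sets cover the metric space $\cE$.

Passing to a locally finite refinement, we can assign an amplifying word to each pair in $\cE$ so that only finitely many words are used on each compact subset. We run \eqref{eq:iteration} with this assignment.

\smallskip
\emph{Step 3: the limit.} Start the iteration with $a_0=1/n$, and let $J_n$ be the last index with $a_{J_n}\leq a_*$. Then $J_n\to\infty$. Write $(w^{n,k},a^{n,k})$ for the pair with index $J_n-k$. We have
\begin{equation}\label{eq:scales}
C_2^{-k-1}a_*\leq a^{n,k}\leq(1+K^{-1})^{-k}a_*.
\end{equation}

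Fix $k$ and let $J_n>k$. The word that produces $w^{n,k}$ is not empty, since it raises the amplitude. The duration of its last move exceeds $\tau:=C_2^{-k-2}a_*/K$. By the semigroup property and Lemma \ref{lem:basic}(a), $w^{n,k}$ is therefore a difference of two elements of the image under $V(\tau)$ of a fixed bounded set. So the pairs $(w^{n,k},a^{n,k})$ stay in a compact subset of $\cE$.

Take a diagonal subsequence along which, for each $k$, these pairs converge to some $(w^k,a^k)\in\cE$ and their assigned word is eventually a fixed word $G^k$. Then $G^kw^k=w^{k-1}$ for $k\geq1$, and $w^0\neq0$. By Step 1 and \eqref{eq:scales}, the total cost of the words $G^k$ is at most $K(K+1)a_*$, and the norms of $w^k$ and of the intermediate functions tend to $0$.

List the individual moves of $G^1,G^2,\dots$ backwards in time as $D_{b_k,t_k}$, $k\geq1$. We obtain functions $\tilde w_k\to0$ with $\tilde w_{k-1}=D_{b_k,t_k}\tilde w_k$ and $\tilde w_0\neq0$. Set $v_{k-1}:=V(t_k)b_k$ and $\phi_k:=b_k-v_k$. Then both $(v_k)$ and $(v_k+\tilde w_k)$ solve \eqref{eq:kicked}. The kicks and times have total size at most $(1+C_V)K(K+1)a_*$, which is at most $\delta$ for small $a_*$.
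\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic1}]
As $S$ is contractive, (a) implies (b) with $\omega(r)=r$, and it implies (c). The converse statements are Theorems \ref{thm:unstable} and \ref{thm:nonunique}.
\end{proof}

\section{Convergence of semigroups}\label{sec:convergence}

\subsection{The equivalence theorem}

Following \cite{FK06,Kr19}, we let the approximations live on spaces that are mapped into $X$.

\begin{assumption}\label{ass:spaces}
There are sets $X_n$ and maps $\eta_n:X_n\to X$ such that every $x\in X$ is a limit of points $\eta_n(x_n)$. There are linear spaces $E_n$ of bounded functions on $X_n$ that contain $f\circ\eta_n$ for all $f\in C(X)$. The time set $I_n$ is $[0,\infty)$ or $\{0,\tau_n,2\tau_n,\dots\}$ with $\tau_n\to0$. The maps $V_n(t):E_n\to E_n$, $t\in I_n$, form a semigroup that commutes with the addition of constants.
\end{assumption}

We write $f$ for $f\circ\eta_n$, and $x_n\to x$ for $\eta_n(x_n)\to x$. Times with an index $n$ belong to $I_n$. For $f_n\in E_n$ and $f\in C(X)$, the statement $\LIM f_n=f$ means $\vn{f_n-f\circ\eta_n}\to0$. We say that $V_n$ \emph{converges} to $V$ if $\LIM V_n(t_n)f_n=V(t)f$ whenever $\LIM f_n=f$ and $t_n\to t$.

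\begin{definition}\label{def:stable}
The sequence $V_n$ is \emph{stable} if the following hold.
\begin{enumerate}[(S1)]
\item For each Lipschitz $f$ and $T>0$ there is $M$ such that
\[
\limsup_n|V_n(t_n)f(x_n)-V_n(t_n')f(x_n')|\leq M(|t-t'|+|x-x'|)
\]
whenever $(t_n,x_n)\to(t,x)$ and $(t_n',x_n')\to(t',x')$ with $t,t'\leq T$.
\item There are $\delta>0$ and a modulus $\omega$, linear if $d=1$, such that
\[
\limsup_n\vn{V_n^{\sigma_n}f_n-V_n^{\sigma_n}f_n'}\leq\omega(\vn{f-f'})
\]
whenever $\LIM f_n=f$, $\LIM f_n'=f'$, $|\sigma|\leq\delta$, and $\sigma_n$ has the kicks of $\sigma$ and times that converge to those of $\sigma$.
\end{enumerate}
\end{definition}

Both properties pass to subsequences. In (S2) the kicks are fixed before $n\to\infty$, so nothing is asked about sources that oscillate on the scale of the approximation.

\begin{condition}\label{cond:approx}
Parts (b) and (c) of Definition \ref{def:lss} hold asymptotically. That is, there are constants $c(K)$ and $\rho(K,\theta)$ such that their respective hypotheses imply
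\[
V_n(t_n)f(x_n)-V_n(t_n)f'(x_n)\to0,\qquad\limsup_n|V_n(t_n)f(x_n)+tH(x,p)|\leq\theta r
\]
for all $(t_n,x_n)\to(t,x)$.
\end{condition}

\begin{theorem}\label{thm:convergence}
Let Assumption \ref{ass:spaces} be satisfied. If $V_n$ converges to $S$, then it is stable. Conversely, if $V_n$ is stable and satisfies Condition \ref{cond:approx}, then it converges to $S$.
\end{theorem}

\begin{proof}
Suppose that $V_n$ converges to $S$. Then (S1) holds because $S$ has Lipschitz orbits. By induction over the kicks, $\LIM V_n^{\sigma_n}f_n=S^\sigma f$. So (S2) holds with $\omega(r)=r$.

For the converse, it suffices to show that every subsequence has a further subsequence that converges to $S$. Fix a countable set of Lipschitz functions that is dense in $C(X)$. By (S1) and the diagonal argument of the Arzel\`a-Ascoli theorem, we can extract a subsequence along which
\[
V(t)f:=\LIM V_n(t_n)f
\]
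exists for all $f$ in this set and all $t_n\to t$, and depends only on $t$ and $f$.

Let $t\leq\delta$. By (S2) with a single zero kick, $V(t)$ is uniformly continuous on the dense set, so it extends to $C(X)$. By (S2) again, $\LIM V_n(t_n)f_n=V(t)f$ whenever $\LIM f_n=f$ and $t_n\to t$. Dividing longer times into pieces shorter than $\delta$, we find that $V_n$ converges to a semigroup $V$ of continuous maps that commute with constants.

By (S1) and Condition \ref{cond:approx}, $V$ is a local solution semigroup. By (S2), $\vn{V^\sigma f-V^\sigma0}\leq\omega(\vn f)$ for $|\sigma|\leq\delta$. Theorem \ref{thm:basic1} gives $V=S$.
\end{proof}

\subsection{Finite difference schemes}

For the scheme \eqref{eq:scheme}, Condition \ref{cond:approx} follows from stability by scaling.

\begin{proof}[Proof of Theorem \ref{thm:basic2}]
Let $\eta_n$ be the inclusion and $\tau_n=\nu/n$. By Theorem \ref{thm:convergence}, we only have to verify Condition \ref{cond:approx} for a stable scheme. Locality holds with $c:=1+\max_{z\in\cN}|z|/\nu$.

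Suppose that consistency fails for some $K$ and $\theta$. Take $\rho=1/k$ and a sufficiently fine grid. For each $k\geq2$ we find $r_k\leq1/k$, $p_k\in B_K$, $f_k\in C(X)$, an integer $n_k\geq k/r_k$, a point $x_k\in X_{n_k}$ and a time $t_k\in I_{n_k}$ with $t_k\leq2r_k$, such that
\begin{gather}
|f_k(y)-p_k\cdot(y-x_k)|\leq2r_k/k\qquad\text{on }B(x_k,kr_k/2),\label{eq:flat}\\
|V_{n_k}(t_k)f_k(x_k)+t_kH(p_k)|>\theta r_k.\label{eq:bad}
\end{gather}

We magnify this situation to a fixed scale. Set
\[
r_*:=\tfrac12\min\{\delta,\tfrac1{4c}\},\qquad m_k:=\lceil n_kr_k/r_*\rceil,\qquad\mu_k:=m_k/n_k,\qquad t_k':=t_k/\mu_k.
\]
Then $m_k\to\infty$, $\mu_k/r_k\to1/r_*$, and $t_k'\in I_{m_k}$ with $t_k'\leq2r_*$. Pass to a subsequence along which $m_k$ increases, $t_k'$ converges and $p_k\to p$.

Let $\chi$ be a cut-off that equals $1$ on $B_{1/4}$ and is supported in $B_{1/3}$. By \eqref{eq:flat},
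\[
g_k(y):=\chi(y)\,\mu_k^{-1}f_k(x_k+\mu_ky)\longrightarrow g(y):=\chi(y)\,p\cdot y\qquad\text{uniformly}.
\]
The substitution $u\mapsto\mu_k^{-1}u(x_k+\mu_k\,\cdot)$ turns the scheme with mesh $1/n_k$ into the scheme with mesh $1/m_k$. As $ct_k'\leq1/4$, the cut-off does not affect the value at the origin, and
\[
V_{m_k}(t_k')g_k(0)=\mu_k^{-1}V_{n_k}(t_k)f_k(x_k),\qquad V_{m_k}(t_k')g(0)=-t_k'H(p).
\]
By (S2), the difference of these two numbers tends to $0$. Thus $V_{n_k}(t_k)f_k(x_k)+t_kH(p)=o(r_k)$, which contradicts \eqref{eq:bad}.
\end{proof}

\section{Scope of the hypotheses}\label{sec:scope}

We end with what the results do not cover.
\begin{enumerate}
\item They concern coercive first order equations on the torus. Coercivity gives Lemma \ref{lem:basic}(c), and the blow-up uses first order scaling. Thus they complement the theorems of \cite{FK06,Kr19}, which need contractivity but also apply to non-local operators and in infinite dimensions.
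\item For $d=1$ we need a linear modulus. On the line, marks cannot pass each other, so each use of Lemma \ref{lem:gain} consumes alternations of the initial difference. We do not know whether an arbitrary modulus suffices there.
\item The kicks are used throughout the proof. We do not know whether continuity in the initial datum alone, as in Definition \ref{def:lss}, already forces $V=S$.
\item As in the linear theory, stability still has to be checked for a given scheme, and we have not done so for any particular high order method. An explicit scheme with a fixed ratio $\nu$ can converge for all data only if $H$ is Lipschitz. Other Hamiltonians must first be modified for large $|p|$, as usual.
\end{enumerate}

\end{document}
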